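# ON DECOMPOSITIONS OF THE KDV $N$-SOLITON

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benes, Kasman and Young wrote the KdV 2-soliton as a sum of two positive, order preserving solitons and one "exchange soliton", all rational in exponentials. We construct such a decomposition for every $N$, with $N$ solitons and $N-1$ exchange solitons. Its components keep their order at every instant and are exponentially localized, with constants independent of $N$. The total amount exchanged is given exactly by the phase shifts. We also prove that a short list of natural properties determines the decomposition uniquely.

## 1. Introduction

The Korteweg–de Vries (KdV) equation

$$u_t-\tfrac32uu_x-\tfrac14u_{xxx}=0$$

has a solution describing $N$ interacting solitary waves for each choice of wave numbers $0<k_1<\dots<k_N$ and real phases $\xi_1,\dots,\xi_N$. Put

$$\eta_i=k_ix+k_i^3t+\xi_i,\qquad z_i=e^{2\eta_i},\qquad \epsilon_{il}=\frac{|k_i-k_l|}{k_i+k_l}.$$

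In Hirota's form [10], this $N$-soliton is

$$u=2\partial_x^2\log\tau,\qquad \tau=\sum_{S\subseteq\{1,\dots,N\}}\ \prod_{\substack{i,l\in S\\ i<l}}\epsilon_{il}^2\ \prod_{i\in S}z_i. \tag{1}$$

One may say that the solitons pass through one another, or that they stay in line and trade energy with their neighbours. Benes, Kasman and Young [4] supported the second reading when $N=2$. They split $u$ into positive functions which are rational in exponentials, respect space-time reversal, and occur in the same order as $t\to-\infty$ and as $t\to+\infty$.

We propose the following decomposition for arbitrary $N$. On functions of $z$, the derivative $\partial_x$ acts as $\sum_i2k_iz_i\partial_{z_i}$. Hence $u=P/\tau^2$, where $P=2(\tau\tau_{xx}-\tau_x^2)$ is a polynomial in $z$. Let $P_n$ be its homogeneous part of degree $n$. We will see that

$$u=f_1+f_2+\dots+f_{2N-1},\qquad f_n=\frac{P_n}{\tau^2}. \tag{2}$$

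The function $f_{2j-1}$ is the $j$th soliton from the left, and $f_{2j}$ is the exchange soliton between it and the next one. Sharing each exchange soliton between its neighbours gives a decomposition into $N$ parts:

$$u=F_1+\dots+F_N,\qquad F_j=\tfrac12f_{2j-2}+f_{2j-1}+\tfrac12f_{2j},\qquad f_0=f_{2N}=0. \tag{3}$$

For $N=2$,

$$P_1=8(k_1^2z_1+k_2^2z_2),\qquad P_2=16(k_2-k_1)^2z_1z_2,\qquad P_3=8\epsilon_{12}^2z_1z_2(k_2^2z_1+k_1^2z_2).$$

Up to numbering, (3) and (2) are then the decompositions of Propositions 3 and 4 of [4].

Our first aim is to show that positivity, symmetry and order preservation hold for every $N$ (Propositions 2 and 6). We then prove four results that have no counterpart in [4].

- The components are ordered throughout the interaction: $f_{n+1}/f_n$ increases in $x$ at a definite exponential rate (Proposition 3).
- They are localized around non-crossing world lines, with bounds independent of $N$ and of the phases (Proposition 5). The decomposition therefore survives in limits with infinitely many solitons (Proposition 8).
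- The space-time integral of the exchange solitons is an explicit sum over pairs, however the collisions overlap (Proposition 7).
- No other positive, uniformly ordered decomposition with denominator $\tau^2$ assigns a component to each soliton and to each exchange between neighbours (Proposition 9).

## 2. Asymptotic Decomposition into Clusters

Sending the $l$th soliton far to the left of the observer means letting $z_l\to\infty$. Sending it far to the right means letting $z_l\to0$.

**Definition 1.** *Let $E$ and $D$ be disjoint subsets of $\{1,\dots,N\}$. In the $(E,D)$-limit, $z_l\to\infty$ for $l\in E$, the $z_i$ with $i\in D$ are fixed, and the remaining variables tend to $0$. We also define the 1-solitons*

$$s_i^-=2k_i^2\operatorname{sech}^2\Big(\eta_i+\sum_{l<i}\log\epsilon_{il}\Big),\qquad s_i^+=2k_i^2\operatorname{sech}^2\Big(\eta_i+\sum_{l>i}\log\epsilon_{il}\Big).$$

Suppose that a polynomial $Q$ has degree at most two in each variable. We write $\bar Q$ for the $(E,D)$-limit of $Q/\prod_{l\in E}z_l^2$. This operation extracts the terms with exponent $2$ on $E$ and exponent $0$ outside $E\cup D$. A superscript $D$ will refer to the multi-soliton with wave numbers $k_i$, $i\in D$.

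It is classical that $u$ tends to a smaller multi-soliton in such a limit (see also [14]). The components behave in the same way.

**Proposition 1.** *Let $\tilde z_i=z_i\prod_{l\in E}\epsilon_{il}^2$ for $i\in D$. There is a constant $\gamma>0$ such that $\bar P_n=\gamma^2P^D_{n-2|E|}(\tilde z)$ for all $n$. In the $(E,D)$-limit,*

$$f_n\to f^D_{n-2|E|}(\tilde z),$$

*locally uniformly in the fixed variables.*

*Proof.* By (1), $\hat\tau=\tau/\prod_{l\in E}z_l$ tends to $\gamma\tau^D(\tilde z)$ together with its $x$-derivatives, where $\gamma$ is the product of $\epsilon_{il}^2$ over pairs in $E$. Since $\log z_l$ is linear in $x$,

$$P\Big/\prod_{l\in E}z_l^2=2(\hat\tau\hat\tau_{xx}-\hat\tau_x^2).$$

Thus $\bar P=\gamma^2P^D(\tilde z)$. Comparing homogeneous parts gives the first claim, and dividing by $\hat\tau^2$ gives the second. □

In particular, an isolated collision of two solitons inside an $N$-soliton is decomposed as in [4].

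## 3. Definitions and Terminology

A *decomposition* is a list of functions $h_n$ whose sum is $u$. We fix the wave numbers and consider all phases at once, so each $h_n$ is a function of $z\in(0,\infty)^N$. It is convenient to use the centred variables

$$\theta_i=\eta_i+\tfrac12\sum_{l\ne i}\log\epsilon_{il}.$$

The map $\theta\mapsto-\theta$ is the reversal $(x,t)\mapsto(-x,-t)$ combined with a change of phases. For $N=2$ that change is just a translation of space-time.

The first three notions below are adapted from [4].

- A decomposition is *positive* if every $h_n$ is everywhere strictly positive.
- It is *symmetric* if $\theta\mapsto-\theta$ reverses the list of components.
- It is *order preserving* if, for each $j$, one component is asymptotic to $s_j^-$ as $t\to-\infty$ and to $s_{N+1-j}^+$ as $t\to+\infty$, while any further components tend to zero.
- A positive decomposition is *ordered* if $\partial_x\log(h_{n+1}/h_n)>0$ everywhere. It is *uniformly ordered* if these derivatives have a positive lower bound independent of $x$, $t$ and the phases.

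Being ordered constrains the components at every time. Suppose that $h_n$ attains its maximum at $x_0$. Then $h_{n+1}(x)<h_{n+1}(x_0)$ for $x<x_0$, and $\partial_xh_{n+1}(x_0)>0$. So the highest peak of $h_{n+1}$ lies strictly to the right of that of $h_n$, even when $u$ itself has only one peak.

## 4. Decompositions for General $N$

### 4.1. The Squared Eigenfunctions of Gardner, Greene, Kruskal and Miura

The normalized bound states $\psi_i$ of $-\partial_x^2-u$ satisfy $u=4\sum k_i\psi_i^2$ [9]. Yoneyama [18] interpreted these terms as interacting solitons. Bonnemain, Copie, Suret and Randoux [5] have recently attached currents and velocity fields to them. This decomposition preserves speeds rather than order, and every term except the ground state has zeros.

### 4.2. The Decompositions of Miller–Christiansen, Bryan–Stuart and Nguyen

These are compared in [4]. The components of Miller and Christiansen [15] preserve mass and order, but take negative values. Bryan and Stuart [6], whom [4] credits with the exchange soliton, use the eigenvalues of the matrix behind $\tau$. So does Nguyen [16], who also treats three solitons. Those formulas already require square roots when $N=2$.

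### 4.3. Trajectories and Virtual Solitons

Other work locates solitons without splitting $u$ into a sum. Ruijsenaars and Schneider [17] define trajectories from the same eigenvalues, and we use these in Section 5. Dimakis and Müller-Hoissen [7] find exchanged "virtual solitons" in a tropical limit. Doyon [8] defines soliton positions in a gas and shows, under assumptions on the spectrum and density, that they control the field on mesoscopic scales.

### 4.4. The Decomposition by Degree

We begin with a closed formula for (2). Let

$$\Lambda=\{0,\pm k_1,\dots,\pm k_N\},\qquad \omega(\lambda)=\lambda\prod_i(\lambda^2-k_i^2).$$

Put $\theta(0)=0$ and $\theta(\pm k_i)=\pm\theta_i$. Writing $\Delta$ for the Vandermonde product, define, for $I\subseteq\Lambda$,

$$w(\lambda)=\frac{e^{2\theta(\lambda)}}{|\omega'(\lambda)|},\qquad W(I)=\Delta(I)^2\prod_{\lambda\in I}w(\lambda),\qquad T_m=\sum_{|I|=m}W(I).$$

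Let $\mathcal I_n$ be the family of $(N-1)$-element subsets $I\subset\Lambda$ with $\sum_{\lambda\in I}\operatorname{sgn}\lambda=n-N$. It is nonempty exactly when $1\le n\le2N-1$.

**Proposition 2.** *We have*

$$f_n=\frac4{T_N}\sum_{I\in\mathcal I_n}W(I), \tag{4}$$

*and $T_N$ is a positive constant times $\tau^2/(z_1\cdots z_N)$. Consequently (2) holds, $P_1,\dots,P_{2N-1}$ are nonzero polynomials with non-negative coefficients, and the decompositions (2) and (3) are positive and symmetric.*

The proof uses a Toda lattice with a reflection symmetry. Such B-type lattices and the relation between KdV and the BKP hierarchy are known; see [12, Section V] and [2]. We derive directly the identity that we need.

*Proof.* By the Cauchy–Binet formula, $T_m$ is the Hankel determinant $\det\big(\sum_\lambda w(\lambda)\lambda^{a+b}\big)_{0\le a,b<m}$. Since $w_x=2\lambda w$, Jacobi's determinant identity gives the Toda equation

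$$\partial_x^2\log T_N=4T_{N-1}T_{N+1}/T_N^2. \tag{5}$$

Cancelling the Vandermonde factors in $W$ gives

$$W(I)=\exp\Big(2\sum_{\lambda\in I}\theta(\lambda)\Big)\prod_{\lambda\in I,\ \lambda'\in\Lambda\setminus I}|\lambda-\lambda'|^{-1}.$$

This is unchanged by $I\mapsto-(\Lambda\setminus I)$. Hence $T_{N+1}=T_N$.

Next let $\varphi,\chi$ be polynomials of degree less than $N$. The residue theorem gives

$$(-1)^N\sum_{\lambda\in\Lambda}\frac{\varphi(\lambda)\chi(-\lambda)}{\omega'(\lambda)}=0.$$

The signs of $\omega'(0)$ and $\omega'(\pm k_i)$ are $(-1)^N$ and $(-1)^{N-i}$. Subtracting this identity from $\sum w\varphi\chi$ removes the term at $0$ and yields

$$\sum_\lambda w(\lambda)\varphi(\lambda)\chi(\lambda)=\sum_{i=1}^N\frac{\ell_i(\varphi)\ell_i(\chi)}{|\omega'(k_i)|},\qquad \ell_i(\varphi)=e^{\theta_i}\varphi(k_i)+(-1)^{i-1}e^{-\theta_i}\varphi(-k_i).$$

Therefore $T_N=\tau_*^2/\prod_i|\omega'(k_i)|$, where $\tau_*=\det(\ell_i(\lambda^a))$.

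For $\sigma\in\{\pm1\}^N$, the sign of $\Delta(\sigma k)=\prod_{i<l}(\sigma_lk_l-\sigma_ik_i)$ is $\prod_l\sigma_l^{l-1}$. Expanding by rows therefore gives

$$\tau_*=\sum_\sigma|\Delta(\sigma k)|\,e^{\sigma\cdot\theta}=\Delta(k)\,e^{-\sum\theta_i}\,\tau. \tag{6}$$

The second equality is a standard form of $\tau$ (see [7]). It follows from $|\Delta(\sigma k)|=\Delta(k)\prod_{i\in S,\,l\notin S}\epsilon_{il}^{-1}$, where $S=\{i:\sigma_i=1\}$.

This proves the claim about $T_N$, and (5) becomes $u=4T_{N-1}/T_N$. Finally, $z_1\cdots z_NW(I)$ is a positive multiple of a monomial of degree $N+\sum_I\operatorname{sgn}\lambda$. Sorting by degree gives (4). The substitution $I\mapsto-I$ gives $f_n(-\theta)=f_{2N-n}(\theta)$. □

Formula (4) has a simple meaning. Place $N-1$ particles on $\Lambda$ with probability proportional to $W$. Then $f_{2j}/u$ is the probability that the $j$th particle sits at the origin. Likewise, $f_{2j-1}/u$ is the probability that the origin lies in the $j$th of the $N$ open intervals into which the particles cut the line.

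**Proposition 3.** *For $1\le n\le2N-2$, and for all $x$, $t$ and phases,*

$$\partial_x\log\frac{f_{n+1}}{f_n}\ge2k_1,\qquad \partial_t\log\frac{f_{n+1}}{f_n}\ge2k_1^3. \tag{7}$$

*Thus (2) is uniformly ordered. The decomposition (3) is ordered.*

*Proof.* We use the four functions theorem [1]. It states that if non-negative functions on a finite distributive lattice satisfy $g_1(I)g_2(J)\le g_3(I\wedge J)g_4(I\vee J)$ for all $I,J$, then $\sum g_1\sum g_2\le\sum g_3\sum g_4$. The argument is the usual one for Holley's inequality [11], applied to a Vandermonde weight (compare [13]).

Write $(N-1)$-element subsets of $\Lambda$ as increasing sequences. They form a distributive lattice under coordinatewise minimum and maximum. We claim that

$$W(I)W(J)\le W(I\wedge J)W(I\vee J).$$

The factors $w$ agree on the two sides. For $I=(\lambda_a)$, $J=(\lambda_a')$ and $a<b$, the corresponding Vandermonde factors also agree, unless $I$ and $J$ compare oppositely at $a$ and at $b$. If, say, $\lambda_a<\lambda_a'$ and $\lambda_b>\lambda_b'$, then

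$$(\lambda_b-\lambda_a')(\lambda_b'-\lambda_a)-(\lambda_b-\lambda_a)(\lambda_b'-\lambda_a')=(\lambda_b-\lambda_b')(\lambda_a'-\lambda_a)>0.$$

This proves the claim.

All members of $\mathcal I_n$ have the same sequence of signs, and raising one entry of that sequence gives the sequence for $\mathcal I_{n+1}$. So $I\in\mathcal I_n$ and $J\in\mathcal I_{n+1}$ imply $I\wedge J\in\mathcal I_n$ and $I\vee J\in\mathcal I_{n+1}$.

Let $\langle\cdot\rangle_n$ denote the average over $\mathcal I_n$ with weight $W$, and let $\Gamma$ be a nondecreasing function on the lattice. After adding a constant we may assume $\Gamma\ge0$. The choice

$$g_3=W\mathbf 1_{\mathcal I_n},\qquad g_2=W\mathbf 1_{\mathcal I_{n+1}},\qquad g_1=\Gamma g_3,\qquad g_4=\Gamma g_2$$

gives $\langle\Gamma\rangle_n\le\langle\Gamma\rangle_{n+1}$. For $r=1,3$ we may take $\Gamma(I)=\sum_{\lambda\in I}(\lambda^r-k_1^r\operatorname{sgn}\lambda)$, since the summand is nondecreasing on $\Lambda$. Hence

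$$\Big\langle\sum_{\lambda\in I}\lambda^r\Big\rangle_{n+1}-\Big\langle\sum_{\lambda\in I}\lambda^r\Big\rangle_n\ge k_1^r.$$

By (4), twice the left side is the derivative appearing in (7).

It follows that $F_{j+1}/f_{2j}$ has positive $x$-derivative and $F_j/f_{2j}$ has negative $x$-derivative. So (3) is ordered. □

For $N=2$, letting $z_2/z_1\to\infty$ in $P_2/P_1$ shows that the constants in (7) are sharp.

## 5. Solitons and Exchange Solitons

### 5.1. World Lines

To regard $f_{2j-1}$ as a particle, we should know that it neither spreads out nor fades away, however many other solitons are nearby. Fix $0<\alpha<\beta$ with all $k_i\in[\alpha,\beta]$, and put $\rho=(\beta-\alpha)/(\beta+\alpha)$. In this section the positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend **only on $\alpha$ and $\beta$**.

Let

$$K=\operatorname{diag}(k_i),\qquad A_{il}=\frac{2\sqrt{k_ik_lz_iz_l}}{k_i+k_l}.$$

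By Cauchy's determinant formula, $A$ is positive definite and $\tau=\det(1+A)$. Let $\mu_1\ge\dots\ge\mu_N$ be its eigenvalues, with orthonormal eigenvectors $v_a$. Put

$$q_a=\tfrac12\log\mu_a,\qquad L_{ab}=v_a^TKv_b,\qquad p_a=L_{aa}\in[\alpha,\beta].$$

The $q_a$ are the Ruijsenaars–Schneider coordinates [17]. The next proposition collects the facts about them that we need. Its eigenvalue bound is an instance of the decay caused by displacement structure [3]. The diagonal terms of (9) are the solitons of Bryan and Stuart [6].

**Proposition 4.** *We have $\mu_{a+1}\le\rho\mu_a$ and $\partial_xq_a=p_a$. Each $q_a$ vanishes on a single smooth curve $x=X_a(t)$, and*

$$X_{a+1}-X_a\ge\frac{\log(1/\rho)}{2\beta},\qquad k_1^2\le-\dot X_a\le k_N^2. \tag{8}$$

*Moreover,*

$$u=2\sum_{a,b}p_ap_b\operatorname{sech}q_a\operatorname{sech}q_b\operatorname{sech}(q_a-q_b). \tag{9}$$

*Proof.* We have $A_x=KA+AK=yy^T$ with $y_i=\sqrt{2k_iz_i}$. Thus $(\mu_a+\mu_b)L_{ab}=(v_a\cdot y)(v_b\cdot y)$, and so

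$$L_{ab}^2=p_ap_b\operatorname{sech}^2(q_a-q_b). \tag{10}$$

Every $2\times2$ principal minor of $L$ is at least $\alpha^2$. For $a\ne b$ this gives $\beta^2\tanh^2(q_a-q_b)\ge\alpha^2$, and hence $\mu_{a+1}\le\rho\mu_a$.

The eigenvalues are therefore simple and smooth. Using also $A_t=K^3A+AK^3$, first order perturbation theory gives $\partial_xq_a=p_a$ and $\partial_tq_a=v_a^TK^3v_a$. The statements about $X_a$ follow.

Put $G=(1+A)^{-1}$ and $M=1-G$. Then $\partial_x\log\tau=2\operatorname{tr}(KM)$ and $M_x=GKM+MKG$. Hence

$$u=8\operatorname{tr}(KMKG)=4\sum_{a,b}\frac{L_{ab}^2(\mu_a+\mu_b)}{(1+\mu_a)(1+\mu_b)}. \tag{11}$$

Substituting (10) gives (9). □

### 5.2. Localization Independent of $N$

**Proposition 5.** *For every $N$, all phases and all times, the following hold.*

*(a) $f_{2j-1}\le Ce^{-2\alpha|x-X_j|}$ for all $x$, and $f_{2j-1}\ge c$ at $x=X_j$.*

*(b) $f_{2j}\le Ce^{-2\alpha(|x-X_j|+|x-X_{j+1}|)}$ for all $x$, and $f_{2j}\ge ce^{-2\beta(X_{j+1}-X_j)}$ on $[X_j,X_{j+1}]$.*

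*(c) If at some time $|X_b-X_j|\ge d$ for all $b\ne j$, then at that time there is an $i$ such that*

$$\sup_x\left|f_{2j-1}-2k_i^2\operatorname{sech}^2\big(k_i(x-X_j)\big)\right|\le Ce^{-cd}.$$

*Proof.* Replacing $z$ by $\zeta z$ multiplies every $\mu_a$ by $\zeta$ and leaves every $p_a$ unchanged. Make this replacement in (9), multiply by $\prod_a(1+\zeta\mu_a)^2$, and take the coefficient of $\zeta^n$. The result is

$$P_n=16\sum_{a,b}p_ap_b\frac{\mu_a\mu_b}{\mu_a+\mu_b}\,\mathcal E_{n-1}(\nu^{ab}). \tag{12}$$

Here $\mathcal E_r$ is the $r$th elementary symmetric function. The list $\nu^{ab}$ is obtained from $(\mu_1,\mu_1,\dots,\mu_N,\mu_N)$ by deleting one $\mu_a$ and one $\mu_b$.

Any such list $\nu_1\ge\nu_2\ge\cdots$ satisfies $\nu_{i+2}\le\rho\nu_i$. For $r\ge1$ it follows that

$$\nu_1\cdots\nu_r\le\mathcal E_r(\nu)\le\nu_r^r\prod_i\Big(1+\frac{\nu_i}{\nu_r}\Big)\le\nu_1\cdots\nu_r\prod_{l\ge0}(1+\rho^l)^4.$$

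So for $a\le b$, the $(a,b)$ term of (12) is comparable to $\mu_b$ times the product of the $n-1$ largest entries of $\nu^{ab}$.

Put $j=\lceil n/2\rceil$ and $j'=n+1-j$, so that $j'=j$ for odd $n$ and $j'=j+1$ for even $n$. Let $\Pi_n$ be the product of the first $n$ entries of the full doubled list. The product just described equals

$$\Pi_n\,\frac{\mu_{\max(b,j')}}{\mu_{\min(a,j)}}.$$

For odd $n$, one checks this in the cases $b<j$, $a<j\le b$ and $j\le a$. For even $n$, the cases are $b\le j$, $a\le j<b$ and $j<a$.

This quantity is at most $\rho^r\Pi_n\mu_{j'}/\mu_j$, where $r=(j-a)_++(b-j')_+$. At most $(2r+2)^2$ pairs have a given $r$, and equality holds for the pair $(j,j')$. Summing gives $P_n\asymp\Pi_n\mu_{j'}/\mu_j$. After division by $\tau^2$,

$$f_{2j-1}\asymp B\operatorname{sech}^2q_j,\qquad f_{2j}\asymp B\operatorname{sech}^2q_j\operatorname{sech}^2q_{j+1}, \tag{13}$$

where in each case

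$$B=\prod_{a<j}(1+\mu_a^{-1})^{-2}\prod_{a>j'}(1+\mu_a)^{-2}\le1.$$

On $[X_j,X_{j'}]$ we have $\mu_j\ge1\ge\mu_{j'}$, so $B\ge\prod_{l\ge1}(1+\rho^l)^{-4}$ there. Parts (a) and (b) now follow from $\alpha|x-X_a|\le|q_a|\le\beta|x-X_a|$.

For (c), consider the window $|x-X_j|\le\alpha d/(2\beta)$. Outside it, both functions being compared are $O(e^{-cd})$. Inside it, $|q_b|$ and $|q_b-q_j|$ are at least $\alpha d/2$ for $b\ne j$. Since the $q_b$ are uniformly separated,

$$\sum_{b\ne j}\big(\operatorname{sech}q_b+\operatorname{sech}(q_b-q_j)\big)=O(e^{-cd}).$$

By (13), the components other than $f_{2j-1}$ have sum $O(e^{-cd})$ in the window. So (9) gives

$$f_{2j-1}=2p_j^2\operatorname{sech}^2q_j+O(e^{-cd}).$$

Perturbation theory gives $\partial_xv_j=\sum_{b\ne j}L_{jb}\coth(q_j-q_b)\,v_b$. By (10), both

$$|(K-p_j)v_j|^2=\sum_{b\ne j}L_{jb}^2\qquad\text{and}\qquad\partial_xp_j=2\sum_{b\ne j}L_{jb}^2\coth(q_j-q_b)$$

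are $O(e^{-cd})$. The first bound puts $p_j(X_j)$ within $O(e^{-cd})$ of an eigenvalue $k_i$ of $K$. Integrating the second gives $p_j=k_i+O(e^{-cd})$ and $q_j=k_i(x-X_j)+O(e^{-cd})$ throughout the window, after decreasing $c$. □

Part (b) says that the exchange has short range: the height of $f_{2j}$ is bounded above and below by decaying exponentials of the distance between its two neighbours.

**Proposition 6.** *The decompositions (2) and (3) are order preserving. Uniformly in $x$, and also in $L^1(\mathbb R)$,*

$$f_{2j-1}-s_j^-\to0\quad(t\to-\infty),\qquad f_{2j-1}-s_{N+1-j}^+\to0\quad(t\to+\infty),\qquad f_{2j}\to0\quad(|t|\to\infty).$$

*Proof.* If $\eta_i$ stays bounded, then $\eta_l-k_l(k_l^2-k_i^2)t$ stays bounded for every $l$. So $t\to\mp\infty$ is an $(E,\{i\})$-limit, with $E=\{l:l<i\}$ and $E=\{l:l>i\}$ respectively. By Proposition 1, $f_{2|E|+1}\to s_i^\mp$ locally uniformly in $\eta_i$.

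The upper bound in Proposition 5(a) then forces $X_{|E|+1}$ to stay within a bounded distance of the peak of $s_i^\mp$. The same bound makes the convergence uniform on $\mathbb R$ and valid in $L^1$. Consecutive world lines separate linearly in $|t|$, so Proposition 5(b) gives the last claim. □

### 5.3. The Total Exchange

When $N\ge3$, the phases decide whether the solitons meet in separate pairs or all at once. The total amount exchanged is nevertheless always the same.

**Proposition 7.** *For all phases,*

$$\iint_{\mathbb R^2}\sum_{j=1}^{N-1}f_{2j}\,dx\,dt=2\sum_{i<l}\Big(\frac1{k_i^2}-\frac1{k_l^2}\Big)\log\frac{k_l+k_i}{k_l-k_i}. \tag{14}$$

*Proof.* Let $\partial_s=\sum_ik_i^{-1}\partial/\partial\xi_i$. We first show that

$$2\partial_t\partial_s\log\tau=\sum_n(-1)^{n+1}f_n. \tag{15}$$

For sign vectors $\sigma,\sigma'$, let $D$ be the set on which they differ, and put $\pi_r=\sum_{i\in D}(\sigma_ik_i)^r$. By (6),

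$$2\tau_*^2\,\partial_t\partial_s\log\tau=4\sum_{\sigma,\sigma'}|\Delta(\sigma k)\Delta(\sigma'k)|\,e^{(\sigma+\sigma')\cdot\theta}\,\pi_3\pi_{-1}.$$

The same sum with $\pi_1^2$ in place of $\pi_3\pi_{-1}$ equals $\tau_*^2u$. Its $(\sigma,\sigma')$ term contributes to an $f_n$ with $n\equiv|D|\pmod2$.

Fix $D$ and the signs outside $D$. Then the exponential is fixed, and $|\Delta(\sigma k)\Delta(\sigma'k)|$ is a fixed multiple of the squared Vandermonde product of $(\sigma_ik_i)_{i\in D}$. So (15) follows once we know that

$$H_d(k_1,\dots,k_d)=\sum_{\sigma\in\{\pm1\}^d}\Delta(\sigma k)^2\big(\pi_3\pi_{-1}+(-1)^d\pi_1^2\big)$$

vanishes identically for every $d$.

We use Hirota's method of induction [10]. Clearly $H_0=H_1=0$. For $d=2$ the summand is $\sigma_1\sigma_2(k_1^2-k_2^2)^2(k_1^2+k_2^2)/(k_1k_2)$, so $H_2=0$.

In general $H_d$ is symmetric, is even in each $k_i$, and has at most a simple pole at $k_i=0$. It is therefore a polynomial, homogeneous of degree $d(d-1)+2$. When $k_1=k_2$, only the terms with $\sigma_1=-\sigma_2$ survive, and their sum is a multiple of $H_{d-2}=0$. By symmetry and evenness, $H_d$ is divisible by $\prod_{i<l}(k_i^2-k_l^2)^2$. This product has degree $2d(d-1)$, which exceeds $d(d-1)+2$ for $d\ge3$. Hence $H_d=0$, and (15) is proved.

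Put $m_i=z_i\partial_{z_i}\log\tau$. From (2) and (15),

$$\sum_jf_{2j}=(\partial_x^2-\partial_t\partial_s)\log\tau=-2\sum_ik_i^{-1}(\partial_t-k_i^2\partial_x)m_i.$$

By (1), $m_i=r_iz_i/(1+r_iz_i)$, where $r_i$ is a weighted average of the numbers $\prod_{l\in S}\epsilon_{il}^2$ over the sets $S\not\ni i$. The weights are the corresponding terms of $\tau$. Thus $r_i$ lies between positive constants and has bounded derivatives. At fixed $\eta_i$ it tends to $r_i^+=\prod_{l>i}\epsilon_{il}^2$ as $t\to+\infty$, and to $r_i^-=\prod_{l<i}\epsilon_{il}^2$ as $t\to-\infty$.

In the coordinates $(\eta_i,t)$, the operator $\partial_t-k_i^2\partial_x$ is the $t$-derivative, and $dx\,dt=k_i^{-1}d\eta_i\,dt$. Integrate over $|t|\le t_0$ and let $t_0\to\infty$. Dominated convergence shows that the $i$th term contributes

$$-\frac2{k_i^2}\int_{\mathbb R}\Big(\frac{r_i^+e^{2\eta}}{1+r_i^+e^{2\eta}}-\frac{r_i^-e^{2\eta}}{1+r_i^-e^{2\eta}}\Big)d\eta=-\frac1{k_i^2}\log\frac{r_i^+}{r_i^-}.$$

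Summing over $i$ gives (14). □

Equivalently, the total exchange is $2\sum_i\delta_i/k_i$, where $\delta_i$ is the displacement of $s_i^+$ relative to $s_i^-$.

### 5.4. Infinitely Many Solitons

Proposition 5 makes no assumption on the density of the solitons, so we can let $N\to\infty$.

**Proposition 8.** *Let $u\not\equiv0$ be a pointwise limit on $\mathbb R^2$ of multi-solitons whose wave numbers all lie in $[\alpha,\beta]$. Then $u$ is a locally uniformly convergent sum of positive continuous functions $f_n$, indexed by an interval of integers. Each $e^{-2\alpha x}f_{n+1}/f_n$ is nondecreasing in $x$, and Proposition 5(a),(b) hold for a family of non-crossing Lipschitz curves $X_j$.*

*Proof.* We first need an equicontinuity estimate for finite $N$. For $H=\operatorname{diag}(h_i)$,

$$\operatorname{tr}(HMHG)=\sum_ih_i^2(MG)_{ii}+\sum_{i<l}(h_i-h_l)^2M_{il}^2,$$

and all terms on the right are non-negative. The calculation leading to (11) also gives $2\partial_t^2\log\tau=8\operatorname{tr}(K^3MK^3G)$. Comparing $H=K^3$ with $H=K$ gives $2\partial_t^2\log\tau\le9\beta^4u$. By Proposition 4, $u\le C$.

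Since $P_n$ is a positive sum of exponentials, $\log P_n$ is convex in $(x,t)$. Hence, for a large enough constant, $\phi_n=\log(C/f_n)$ is positive and satisfies $\partial_x^2\phi_n\le C$ and $\partial_t^2\phi_n\le C$. A positive function on $\mathbb R$ with $\phi''\le C$ satisfies $\phi'^2\le2C\phi$. So the functions $\sqrt{\phi_n}$ are Lipschitz, uniformly in $n$, $N$ and the phases.

For each approximating solution, shift the indices so that $X_0(0)$ is the position nearest the origin. Treat missing world lines as lying at infinity, and missing components as zero. By (8), $|X_j(0)|\ge c|j|$. Pass to a subsequence along which every $X_j$ and every $\sqrt{\phi_n}$ either converges locally uniformly or tends to infinity.

By Proposition 5(a),(b), a component has a positive limit exactly when its one or two world lines stay finite. Otherwise it tends to zero. The surviving indices form an interval. The upper bounds of Proposition 5 let us pass to the limit in the sum, locally uniformly. The stated bounds and monotonicity pass to the limit as well. □

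## 6. Uniqueness

Benes, Kasman and Young observed that weighted averages of decompositions are again decompositions, and concluded that no objectively best one should be expected [4, Section 6]. Requiring order at all times changes this situation.

Call a decomposition $h_1,\dots,h_{2N-1}$ *nondegenerate* if $h_{2|E|+|D|}$ does not tend identically to zero in any $(E,D)$-limit with $|D|=1$ or $2$. This asks only that the intended component be present when one soliton, or one colliding pair, is far from all the others.

**Proposition 9.** *The decomposition (2) is the only positive, uniformly ordered, nondegenerate decomposition of the form $h_n=R_n(z)/\tau^2$, $1\le n\le2N-1$, with polynomials $R_n$.*

*Proof.* Propositions 1–3 show that (2) has these properties.

Conversely, let $h_n$ be such a decomposition. Since $0<R_n\le P$ on the positive orthant, $R_n$ has degree at most two in each variable. Each monomial is therefore described by the set $E$ on which its exponent is $2$ and the set $D$ on which its exponent is $1$. We prove by induction on $d=|D|$ that it has the same coefficient in $R_n$ as in $P_n$.

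Pass to the $(E,D)$-limit, and write $z^D=\prod_{i\in D}z_i$. Every other monomial in the limit has fewer than $d$ exponents equal to $1$. The induction hypothesis gives

$$\bar R_n=\bar P_n+c_nz^D\ge0,\qquad\sum_nc_n=0.$$

If $d=0$, then $\bar P_n=0$, so all the $c_n$ vanish.

Let $d\ge1$, and put $n_0=2|E|+d$ and $\Phi=\bar R_{n_0}/z^D$. By Propositions 1 and 2, $\Phi$ is homogeneous of degree zero. It is also invariant under the reversal $\theta\mapsto-\theta$ of the cluster $D$, which changes the sign of $\partial_x$.

Moreover, $\Phi\not\equiv0$. For $d\le2$ this is nondegeneracy. For $d\ge3$, the family $\mathcal I_d$ of the cluster contains a set $I\ne-I$: take $\lfloor(d-1)/2\rfloor$ positive nodes, equally many negative nodes with different indices, and $0$ if $d$ is even. So $\bar P_{n_0}$ contains a monomial other than $z^D$.

Suppose that $c_n\ne0$ for some $n<n_0$, and put $\Psi=\bar R_n/z^D$. Uniform ordering provides a $\delta>0$ with

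$$R_n\,\partial_xR_{n_0}-R_{n_0}\,\partial_xR_n\ge\delta R_nR_{n_0}.$$

This inequality is preserved when both polynomials are divided by the same monomial, and it passes to the limit. Hence

$$\Psi\Phi_x-\Phi\Psi_x\ge\delta\Psi\Phi.$$

Replace $z$ by $\zeta z$ and let $\zeta\to\infty$. Since $\bar P_n$ is zero or homogeneous of degree less than $d$, we get $\Psi\to c_n$ and $\Psi_x\to0$. Thus $c_n>0$, and $\Phi_x\ge\delta\Phi$ everywhere. Reversal gives $-\Phi_x\ge\delta\Phi$ as well. Since $\Phi\ge0$, this forces $\Phi\equiv0$, a contradiction.

For $n>n_0$, exchange the roles of the two polynomials and let $\zeta\to0$ to reach the same contradiction. So $c_n=0$ for all $n\ne n_0$. Since the $c_n$ sum to zero, $c_{n_0}=0$ too. □

Symmetry, non-negativity of the coefficients and the correct asymptotic shapes were not assumed in Proposition 9; they are consequences. Uniformity of the ordering cannot be dropped. For $N=2$, the decomposition $\{f_1+\frac12f_2,\ \frac12f_2,\ f_3\}$ is ordered and satisfies all the other conditions.

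## 7. Conclusions and Outlook

The exchange picture of [4] holds for any number of KdV solitons. The solution is a line of $N$ positive, localized waves which never change places, with one short-range exchange soliton between each pair of neighbours. Among the decompositions considered in Proposition 9, there is exactly one way to realize this picture.

The components trade mass, so the decomposition is not mass preserving. We also do not claim that each component has only one local maximum. It would be interesting to know whether every $N$-soliton is a sum of $N$ positive, order preserving functions that each have a single peak at all times.

Two further questions concern large $N$. Our localization constants deteriorate as $\alpha/\beta\to0$, so limits whose wave numbers accumulate at zero are not covered. Also, Proposition 8 relies on compactness. It leaves open whether the limiting components depend on the approximating sequence, and whether they have closed formulas in terms of theta functions for finite-gap solutions.
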